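\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\L{\mathcal L}
\def\R{\mathcal R}
\def\Cov{\operatorname{Cov}}

\title[The lifetime of a recessive allele]{The lifetime of a recessive allele in a Mendelian diploid model with a changing environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a stochastic individual-based model of a Mendelian diploid population with carrying capacity $K$, whose fitness landscape changes at random at rate $\lambda$. Bovier, Coquille and Neukirch showed, in a deterministic limit, that an unfit recessive allele can recover after one change of the landscape. We determine how long this robustness lasts in the stochastic model. Under complete dominance, the allele recovers repeatedly and is lost only after a time
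$\exp\big((I+o(1))(K\lambda^2)^{1/3}\big)$.
We identify the constant $I$ for any finite set of slowly changing environments. For two environments in which the fitter allele is dominant, we compute it in closed form, for essentially all rates between $K^{-1/2}$ and $K$. We also prove that the same mechanism keeps any fixed number of weakly selected, unlinked loci polymorphic, on a single resource, for a time $\exp(\Theta(K^{1/3}))$. With incomplete dominance and bounded $\lambda$, the lifetime of a one-locus polymorphism is at most polynomial in $K$.
\end{abstract}

\maketitle

\section{Introduction}

The individual-based models of \emph{adaptive dynamics} derive evolution from single births and deaths in a population of size of order $K$ (see \cite{FM,CM} and the book \cite{BK}). When mutations are rare and have small effects, such a population is monomorphic most of the time, and it diversifies only near evolutionary singularities \cite{CM}. Mendelian reproduction with co-dominant alleles also leads to a sequence of substitutions \cite{CMM}. In both cases a type that has become unfit is removed within a time of order $\ln K$.

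Dominance changes this. A rare recessive allele sits almost entirely in heterozygotes, where selection does not see it. Neukirch and Bovier \cite{NB} proved that it survives for a power of $K$. Bovier, Coquille and Neukirch \cite{BCN} showed that it can return to a macroscopic level when the fitness landscape changes in the meantime. They proposed this as a form of genetic robustness, and as a source of the diversity that the monomorphic picture lacks.

One recovery does not yet maintain diversity, since the landscape keeps changing and every bad period is a new occasion to lose the allele. This paper determines how many such periods a finite population can withstand.

\subsection{The stochastic model}
There are two alleles, $a$ and $A$, and three genotypes, $\mathcal G=\{aa,aA,AA\}$. Let $X_i$ be the number of individuals of genotype $i$, and put $|X|=\sum_iX_i$, $n=X/K$ and $N=|X|/K$. The \emph{environment} is an autonomous Markov chain on a finite set $E$, $|E|\ge2$, with generator $\lambda Q$. Here $Q=(q(e,e'))$ is irreducible, $q_e=-q(e,e)$, and $\lambda=\lambda_K$. In environment $e$:
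\begin{itemize}
\item each individual reproduces at rate $f_e$ with a partner chosen uniformly in the whole population, and the offspring receives one uniformly chosen allele from each parent;
\item each individual of genotype $i$ dies at rate
\[d_i(n,e)=D_i(e)+\sum_{j\in\mathcal G}c_{i,j}(e)\,n_j .\]
\end{itemize}
For a fixed environment this is the model of \cite{CMM,NB}, with equal fertilities and no mutation. We make the following Assumptions \textbf{(A)} throughout.
\begin{itemize}
\item[\textbf{(A1)}] $f_e>D_i(e)>0$, $c_{i,j}(e)\ge0$ and $c_{i,i}(e)>0$.
\item[\textbf{(A2)}] $K^{-1/2}(\ln K)^{3/2}\ll\lambda\ll K(\ln K)^{-3}$.
\item[\textbf{(A3)}] $X(0)/K$ converges to a deterministic vector in which every allele has positive density.
\end{itemize}
Let $T_u$ be the time at which allele $u$ is lost, and let $T=\min_uT_u$ be the lifetime of the polymorphism.

\subsection{Previous works}
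In a constant environment, the frequency of an unfit recessive allele decays like $1/t$. Survival up to time $K^{1/4-\alpha}$ is proved in \cite{NB}, and the improvement to $K^{1/2-\alpha}$ is noted in \cite{BCN}. In \cite{BCN} the landscape changes once, through a mutation to a third allele. The recovery is studied there for the limiting differential equation. Its stochastic counterpart is discussed conjecturally, for mutation times between $\ln K$ and $K^{1/2-\alpha}$.

That fluctuating selection can protect a recessive allele in an infinite population goes back to Haldane and Jayakar \cite{HJ}; see also \cite{DS}. The case in which the currently fitter allele is always dominant is known as \emph{reversal of dominance}. Wittmann et al.\ \cite{W} argued, by stability analysis and simulation, that it can maintain variation at many loci; see also \cite{BM}.

For finite populations in a Markov environment, Prodhomme and Strickler \cite{PS} proved power laws for extinction times. These arise because some environment makes a rare type decay exponentially. The closest precursor of our result is the work of Yahalom, Steinmetz and Shnerb \cite{YSS} on a one-type logistic model. On heuristic and numerical grounds, they predict a stretched exponential lifetime when the worst environment is exactly critical. In their model this takes a tuned parameter, whereas for a rare allele it is a consequence of complete dominance. The exponent $1/3$ arises from a similar optimisation in the slowdown of a random walk in a random environment with positive and zero drifts \cite{DPZ,PPZ}. Our main tool is the classical method of perturbed exponential test functions, as in \cite{FK}.

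\subsection{Goal of the paper}
We show that the lifetime is governed by the two scales
\begin{equation}\label{scales}
M=(K\lambda^2)^{1/3},\qquad \e=(\lambda/K)^{1/3}.
\end{equation}
The logarithm of the lifetime is asymptotic to an explicit multiple of $M$, and the allele is at risk only when its frequency is of order $\e$. If $1/\lambda$ is identified with the mutation time, the whole window considered in \cite{BCN} is covered. In that window the number of recoveries before the allele is lost is $e^{(I+o(1))M}$, provided $I>0$. We then show that the mechanism works at many loci simultaneously.

Our changes of landscape come from outside the population. We therefore do not treat the particular three-allele system of \cite{BCN}. Its mechanism, a release of the recessive phenotype from competition, appears in the example after Corollary \ref{cor-rec}.

Section \ref{sec-setup} defines the constant $I$ and the model with many loci. Section \ref{sec-res} states the results and explains them heuristically. The proofs are in Section \ref{sec-proof}, and Section \ref{sec-disc} discusses the assumptions.

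\medskip\noindent\textbf{Notation.} Limits are taken as $K\to\infty$, and \emph{w.h.p.} means with probability tending to one. The letters $c,C$ denote positive constants that do not depend on $K$ and may change from line to line. By \eqref{scales} and (A2),
\begin{equation}\label{rel}
M=K\e^2=\lambda/\e,\qquad \lambda=K\e^3,\qquad (1+\lambda)\ln K\ll M\ll K .
\end{equation}

\section{Model setup}\label{sec-setup}

Fix an allele $u$ and call the other one $v$.

\begin{definition}
An environment is
\begin{itemize}
\item \emph{masking} for $u$ if $d_{uv}=d_{vv}$ for all $n$;
\item \emph{promoting} for $u$ if $d_{uv}<d_{vv}$ in every non-empty pure $vv$ population;
\item \emph{hostile} to $u$ if it is masking and $d_{uu}>d_{vv}$ for all $n\ne0$.
\end{itemize}
The set of masking environments is denoted by $E_u$.
\end{definition}

In a hostile environment, $u$ is unfit and recessive, as in \cite{NB}. The Assumptions \textbf{(B)} on the allele $u$ are:
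\begin{itemize}
\item[\textbf{(B1)}] Every environment is masking or promoting for $u$.
\item[\textbf{(B2)}] Either $\lambda\to0$ or $|E_u|\le1$.
\end{itemize}

\subsection{The constant $I_u$}
For $e\in E_u$, define the resident equilibrium, and the death rate of a $uu$ individual in it, by
\[
\bar n_e=\frac{f_e-D_{vv}(e)}{c_{vv,vv}(e)},\qquad d^*_e=D_{uu}(e)+c_{uu,vv}(e)\bar n_e .
\]
The strengths of selection and of genetic drift are measured by
\begin{equation}
s_e=\frac{f_e(f_e-d_e^*)}{d_e^*},\qquad g_e=\frac{f_e}{2\bar n_e}.
\end{equation}
For $y>0$ and $\theta\ge0$ put
\begin{equation}
V_e(y,\theta)=-s_ey^2\theta+g_ey\theta^2,\qquad
\mathsf A(y,\theta)=\big(q(e,e')+V_e(y,\theta)\mathbf 1_{e=e'}\big)_{e,e'\in E_u}.
\end{equation}

\begin{definition}
Let $H_u(y,\theta)$ be the Perron root of $\mathsf A(y,\theta)$, that is, its largest real eigenvalue. We set
\begin{equation}
I_u=\operatorname{area}\big\{(y,\theta)\in(0,\infty)^2:\ H_u(y,\theta)<0\big\}\in[0,\infty],
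\end{equation}
and $I_u=\infty$ if $E_u=\emptyset$.
\end{definition}

\subsection{Many loci}\label{sec-many}
In the second model there are $L\ge2$ loci with two alleles each. Every individual reproduces at rate $f$ with a uniformly chosen partner. Recombination is free: a gamete takes each locus from either parental haplotype with probability $1/2$, independently.

Each environment $e$ declares one allele at each locus \emph{disfavoured} and the other \emph{favoured}. Every allele is favoured in at least one environment. Let $S$ be the set of loci at which an individual is homozygous for the disfavoured allele. The individual dies at rate
\begin{equation}
D+\bar cN+\Delta\,\varphi_e(S).
\end{equation}
Here $D,\bar c,\Delta>0$ and $f>D+\Delta$. The function $\varphi_e$ takes values in $[0,1]$, vanishes at $\emptyset$, and is strictly increasing under inclusion. Thus the fitter allele is dominant at every locus, all individuals compete for one resource, and epistasis is allowed. We keep (A2) and (A3), and $T$ is the first time at which one of the $2L$ alleles is lost.

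\section{Results}\label{sec-res}

\begin{theorem}\label{main}
In the one-locus model, let $u$ satisfy Assumptions \textbf{(B)}.
\begin{enumerate}
\item If $0<r<I_u$, then $T_u>e^{rM}$ w.h.p.
\item If some environment is hostile to $u$, then $I_u<\infty$, and $T<e^{rM}$ w.h.p.\ for every $r>I_u$.
\item If some environment is hostile to $u$ and $I_u>0$, there is $p_*>0$ with the following property. Call a passage of the frequency of $u$ from $[0,\sqrt\e\,]$ to $[p_*,1]$ a \emph{recovery}. For $0<r'<r<I_u$, w.h.p.\ either $v$ is lost before time $e^{rM}$, or $u$ recovers at least $e^{r'M}$ times before then.
\end{enumerate}
\end{theorem}

The first application is to the case in which the fitter allele is dominant.

\begin{corollary}\label{cor-rev}
Let $E=\{1,2\}$, $f_e\equiv f$ and $c_{i,j}\equiv\bar c$. Let all natural death rates equal $D$, except that $D_{aa}(1)=D+\Delta_1$ and $D_{AA}(2)=D+\Delta_2$, with $\Delta_1,\Delta_2>0$. Put $\bar n=(f-D)/\bar c$. Then, in the whole range \textup{(A2)},
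\begin{equation}
\frac{\ln T}{(K\lambda^2)^{1/3}}\longrightarrow
\frac{\Gamma(1/3)^2}{2\,\Gamma(2/3)}\ \min_{e=1,2}\left(\frac{2\bar n\,q_e^2\,(f+\Delta_e)}{f^2\Delta_e}\right)^{1/3}
\quad\text{in probability.}
\end{equation}
\end{corollary}

The term $e=1$ is $I_a$, and it involves neither $q_2$ nor $\Delta_2$. So $a$ has the same protection however small the fraction of time during which it is favoured, and however weak its advantage is then.

The second application is to an allele that always stays recessive, as in \cite{BCN}. Let $(m_e)$ be the invariant law of $Q$.

\begin{corollary}\label{cor-rec}
Let $\lambda\to0$. Suppose that every environment is masking for $a$ and promoting for $A$, and that one of them is hostile to $a$. Then $a$ is lost before $A$ w.h.p.
\begin{enumerate}
\item If $\sum_em_es_e>0$, then $0<I_a<\infty$ and $M^{-1}\ln T_a\to I_a$ in probability. The allele $a$ recovers $e^{(I_a+o(1))M}$ times.
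\item If $\sum_em_es_e\le0$, then $T_a\le e^{o(M)}$ w.h.p.
\end{enumerate}
\end{corollary}

For example, take $f_e\equiv f$, $D_{aa}=D+\Delta$ and $D_{aA}=D_{AA}=D$. Let competition be uniform in environment $1$, and let it act only within each phenotype in environment $2$. The criterion then reads
\[m_2\,\frac{f-D-\Delta}{D+\Delta}>m_1\,\frac{\Delta}{f+\Delta}.\]

Incomplete dominance in a single environment destroys the effect.

\begin{proposition}\label{prop-inc}
If in some environment $d_{uu}>d_{uv}>d_{vv}$ for all $n\neq0$, then w.h.p.\ $\ln T\le C(1+\lambda)\ln K=o(M)$.
\end{proposition}

Finally, the protection extends to any fixed number of loci.

\begin{theorem}\label{thm-many}
In the model of Section \ref{sec-many}, assume that $\inf_K\lambda_K>0$ and $\Delta\le f/(32\log_2L+112)$. Then there are constants $0<r_1<r_2<\infty$ such that w.h.p.
\[e^{r_1M}\le T\le e^{r_2M}.\]
In particular, for fixed $\lambda$, all $2L$ alleles coexist for a time $\exp(\Theta(K^{1/3}))$.
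\end{theorem}

\subsection{Heuristics of the proof}
A hostile period of length $t$ has probability $e^{-c\lambda t}$. It leaves about $K/t$ copies of the allele, which reproduce almost critically. They all die out within a further time $t$ with probability $e^{-cK/t^2}$. The total cost $\lambda t+K/t^2$ is smallest for $t$ of order $1/\e$, where it is of order $M$. The proof follows the frequency $p$ of the allele through four phases.

\begin{enumerate}
\item[\textbf{Phase 1.}] \emph{Descent.} Bringing $p$ down to $y\e$ costs at most $CM/y$. Removing the allele from level $y\e$ costs at most $CM\sqrt y$. Hence the main cost arises where $y=p/\e$ is of order one.
\item[\textbf{Phase 2.}] \emph{The critical region.} There, in a masking environment, $p$ behaves like a diffusion with generator $s_ep^2\partial_p+K^{-1}g_ep\,\partial_p^2$. This operator multiplies $e^{-M\Phi(y)}$ by approximately $\lambda V_e(y,\Phi'(y))$. Promoting environments push $p$ up so fast that they act as killing. No diffusion approximation is available at probabilities of order $e^{-M}$, so we prove these statements directly for the jump process.
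\item[\textbf{Phase 3.}] \emph{Crossing the region.} The cost per unit of $y$ is $M\theta$, where $\theta$ solves $H_u(y,\theta)=0$. The integral of $\theta$ is $I_u$.
\item[\textbf{Phase 4.}] \emph{Recovery.} Returning to a macroscopic frequency is much cheaper than crossing, so it happens many times first.
\end{enumerate}
With many loci, the allele can also be dragged down by its genetic background. We control this with a norm on linkage disequilibrium that recombination contracts.

\section{Proof}\label{sec-proof}

\subsection{Preliminaries}
This subsection and Lemma \ref{lem-desc} apply to both models. Write the generator as $\L=\L_e+\lambda Q$, where $\L_e$ describes births and deaths in the frozen environment $e$. For a function $\psi$ of the genotype, let $\langle\psi\rangle$ be its mean in the population and $\psi^{\rm b}$ its expectation for a newborn. Summing over all possible births and deaths gives
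\begin{equation}\label{price}
\L_e\langle\psi\rangle=\frac{|X|}{|X|+1}f_e\big(\psi^{\rm b}-\langle\psi\rangle\big)-\frac{|X|}{|X|-1}\Cov(\psi,d),
\end{equation}
where the covariance with the death rate $d$ is taken in the population. The first term vanishes for an allele frequency.

\begin{lemma}\label{lem-size}
There is an interval $J=[n_-,n_+]\subset(0,\infty)$ such that the exit time $\tau_J$ of $N$ from $J$ exceeds $e^{cK}$ w.h.p.
\end{lemma}
\begin{proof}
We have $cN\le\langle d\rangle\le\max_iD_i(e)+CN$. Choose $J$ with the limit of $N(0)$ in its interior, and so wide that in every environment births exceed deaths by a factor $1+c$ for $N\le2n_-$, while deaths exceed births by such a factor for $N\ge n_+/2$. For small $\beta>0$, the function $G=e^{\beta K(n_--N)}+e^{\beta K(N-n_+)}$ satisfies $\L G\le CKe^{-cK}$ on $J$. It is exponentially small at time $0$, and at least $1$ outside $J$. Dynkin's formula gives the claim.
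\end{proof}

From now on, all estimates on generators concern states with $N\in J$, and processes are stopped at $\tau_J$. In such states the total jump rate lies between $cK$ and $CK$. Put $T^*=T\wedge\tau_J$.

\begin{definition}
A set can be \emph{reached at cost $r$} from a family of states if, uniformly over that family, with probability at least $e^{-(r+o(1))M}$ the process enters the set, or $T^*$ occurs, within time $O(K)$.
\end{definition}

Costs add over a bounded number of successive moves. By \eqref{rel}, probabilities $K^{-C}$ cost nothing. We use three observations.

\emph{Switching.} With probability at least $K^{-C}$, the environment moves to any prescribed state within time $1$, before any birth or death. Indeed, at most $|E|$ jumps are needed, and each has probability at least $c\lambda/K$.

\emph{Freezing.} The environment stays at $e$ for a time $t$ with probability $e^{-\lambda q_et}$, and given this the population has generator $\L_e$. So freezing for a time $C\ln K$ is free, and freezing for a time $t/\e$ costs at most $Ct$.

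\emph{Repetition.} If $T^*$ can be reached at cost $r$ from every state, then $T<e^{r'M}$ w.h.p.\ for all $r'>r$. This follows from the Markov property and Lemma \ref{lem-size}, since $M\ll K$.

\subsection{Phase 1: Descent in a hostile environment}

\begin{lemma}\label{lem-desc}
Fix $e$. Let $P,z\ge0$ be functions of the population such that $P=0$ implies the loss of an allele, and such that:
\begin{itemize}
\item[(H1)] $\L_eP\le-cz$ if $P\le7/8$;
\item[(H2)] $z\le CP$ and $\L_ez\ge cP^2-Cz$;
\item[(H3)] $P\notin(0,c/K)$, the jumps of $P$ are $O(1/K)$, and for $P\le1/4$ downward jumps of size at least $c/K$ occur at rate at least $cKP$.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item Let $0<\eta\le1/2$. In the frozen environment $e$, starting from $P\le3/4$, the process enters $\{P\le\eta\}$, or $T^*$ occurs, within time $C/\eta$ with probability at least $\eta^C$. In particular, $\{P\le y\e\}$ can be reached at cost $C/y$, and $\{P\le\sqrt\e\}$ at cost $0$.
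\item From $P\le y\e$, the time $T^*$ can be reached at cost $C\sqrt y$.
\end{enumerate}
The constants do not depend on $y$.
\end{lemma}
\begin{proof}
(1) Start at $P_0\in(\eta,3/4]$. Let $\sigma$ be the first time at which $P\le P_0/2$, or $P>7P_0/6$, or $T^*$ occurs. By (H1), the upper exit has probability at most $6/7$, and $\E\int_0^\sigma z\,dt\le CP_0$. By (H2),
\[
cP_0^2\,\E\sigma\le \E z(\sigma)+C\,\E\int_0^\sigma z\,dt\le CP_0 .
\]
Hence, with probability at least $1/14$, $P$ is halved or $T^*$ occurs within time $C/P_0$. At most $1+\log_2(1/\eta)$ such steps are needed, and their time bounds add up to at most $C/\eta$. The costs follow by switching and freezing.

(2) Switch to $e$, and let $\phi(P)=\exp(-\Lambda\sqrt{\lambda KP})$ with a constant $\Lambda$. This function is decreasing and convex. Moreover, $\phi''$ is decreasing and $\phi''\ge\Lambda^2\lambda K\phi/(4P)$. Let $0<P\le1/4$. The term $\phi'\L_eP$ and all Taylor remainders are non-negative. Keeping only the remainders of the jumps in (H3), we get
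\[\L_e\phi\ge cKP\cdot K^{-2}\phi''\ge c\Lambda^2\lambda\phi.\]
Choose $\Lambda$ with $c\Lambda^2\ge q_e+1$. Then $e^{-\lambda t}\phi(P)$, set to zero when the environment leaves $e$, is a submartingale until $P>1/4$ or $T^*$. Optional stopping at time $K$ gives
\[
e^{-\Lambda M\sqrt y}\le\P(T^*\le K)+e^{-\Lambda\sqrt{\lambda K}/2}+e^{-\lambda K}.
\]
The last two terms are negligible, because $\sqrt{\lambda K}=M/\sqrt\e$.
\end{proof}

Until Section \ref{sec-pf-many} we work in the one-locus model. Let $\pi\in\{1,\frac12,0\}$ be the proportion of $u$ in a genotype, $p=\langle\pi\rangle$ the frequency of $u$, and $x=X_{uu}/|X|\le p$. Note that $p\ge c/K$ whenever $p>0$.

\begin{lemma}\label{lem-host}
Suppose that in environment $e$ we have $d_{uu}>d_{uv}\ge d_{vv}$ for all $n\ne0$. Then $(P,z)=(p,x)$ satisfies \textup{(H1)--(H3)}. In the frozen environment, from any state, the process enters $\{p\le3/4\}$, or $T^*$ occurs, within time $C\ln K$ with probability at least $c/K$.
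\end{lemma}
\begin{proof}
Write the covariance as a sum over pairs of genotypes:
\begin{equation}\label{pairs}
\Cov(\pi,d)=\tfrac12\sum_{i,j}\frac{X_iX_j}{|X|^2}(\pi_i-\pi_j)(d_i-d_j).
\end{equation}
All terms are non-negative, and those involving $uu$ sum to at least $cx(1-p)$. With \eqref{price}, this gives (H1). A newborn is $uu$ with probability $p^2$, so \eqref{price} also gives (H2). Deaths of carriers of $u$ give (H3).

If $p>3/4$, then $x\ge2p-1>1/2$, so $\L_e(1-p)\ge c(1-p)$. Thus $e^{-ct}(1-p)$ is a submartingale until $\sigma=\inf\{t:p\le3/4\}\wedge T^*$. If $p(0)<1$, we get $c/K\le\P(\sigma\le t)+e^{-ct}$. Take $t=C\ln K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-inc}]
Switch to the given environment and freeze it. By Lemmas \ref{lem-host} and \ref{lem-desc}(1), we get to $p\le1/8$, or to $T^*$, within time $C\ln K$ with probability at least $K^{-C}$. For $p\le1/4$, the terms of \eqref{pairs} involving $vv$ give $\L_ep\le-cp$. So $e^{ct}p$ is a supermartingale until $p>1/4$, an event of probability at most $1/2$. Since $p\notin(0,c/K)$, the time $T^*$ occurs within a further time $C\ln K$ with probability at least $1/4$. Including the freezing, each attempt succeeds with probability at least $e^{-C(1+\lambda)\ln K}$. Repeat the attempt and use Lemma \ref{lem-size}.
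\end{proof}

\subsection{Phase 2: Reduction to one variable in the critical region}
Assume (B). Put $\delta=d_{uu}-d_{vv}$ and $\alpha=d_{vv}-d_{uv}$. These are functions of the state. From \eqref{price} and the definition of the rates,
\begin{align}
\L_ep&=(1+O(1/K))\big[\alpha(p-x)(1-2p)-\delta x(1-p)\big],\label{Lp}\\
\L_ex&=f_ep^2-(f_e+\delta)x+O(px+p^3),\label{Lx}\\
\L_en_{uu}&=f_eNp^2-d_{uu}n_{uu}.\label{Ln}
\end{align}
In masking environments $\alpha=0$. In promoting ones, $\alpha\ge c$ for small $p$, by compactness.

The drift of $p$ depends on the number of homozygotes. On the scale $e^{-M}$ this number need not be close to its typical value, so we remove it by a change of variable. First we define two rough corrections,
\[
p^\flat=p-\kappa^\flat x,\qquad p^\sharp=p+\kappa^\sharp n_{uu}.
\]
Choose $\kappa^\flat<1$ so close to $1$ that $\kappa^\flat f_e-(1-\kappa^\flat)\delta\ge f_e/2$ in all states, and choose $\kappa^\sharp$ large. Both $p^\flat$ and $p^\sharp$ lie between $cp$ and $Cp$. By \eqref{Lp}--\eqref{Ln},
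\begin{align}
\L_ep^\flat&\ge cx-Cp^2,\qquad \L_ep^\sharp\le-cn_{uu}+Cp^2 &&(e\in E_u),\label{rough}\\
\L_ep^\flat&\ge cp-Cp^2&&(e\notin E_u).\label{prom}
\end{align}

Next we define the exact correction. For $e\in E_u$ let $\kappa_e=1-f_e/d_e^*$ and $\zeta=|N-\bar n_e|$. We treat two cases in parallel:
\[
(w,k_*,k_e)=\begin{cases}(x,\ \kappa^\flat,\ \kappa_e)&\text{in case }\flat,\\ (n_{uu},\ -\kappa^\sharp,\ \kappa_e/\bar n_e)&\text{in case }\sharp.\end{cases}
\]
Thus $p-k_*w$ equals $p^\flat$ or $p^\sharp$. For $e\in E_u$ we have $d_{uu}=d_e^*+O(\zeta+p)$ and $d_{uv}=d_{vv}=f_e+O(\zeta+p)$. Since $s_e=-\kappa_ef_e$, equations \eqref{Lp}--\eqref{Ln} give in both cases
\begin{equation}\label{exact}
\L_e(p-k_ew)=s_ep^2+O\big((\zeta+p)(w+p^2)\big),\qquad e\in E_u .
\end{equation}
For $e\notin E_u$, we give $k_e$ and $\bar n_e$ the values that they have in one fixed masking environment, or the values $0$ and $1$ if there is none.

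We use the exact correction when $w=O(\e^2)$ and the rough one otherwise. Let $\chi_0$ be smooth, with $0\le\chi_0'\le1$, $\chi_0(t)=t$ for $t\le1$, and $\chi_0$ constant for $t\ge2$. For a constant $R$, put $\chi(w)=R\e^2\chi_0(w/(R\e^2))$ and
\begin{equation}
\tilde p=p-k_*w+(k_*-k_e)\chi(w),\qquad Y=\tilde p/\e,\qquad\Psi=(N-\bar n_e)^2 .
\end{equation}
We write $Y^\flat$ and $Y^\sharp$ for the two versions. Note that
\begin{equation}\label{comp}
\tilde p=p+O(w),\qquad \tilde p=p-k_*w+O(\e^2),
\end{equation}
and that all jumps of $Y$ are $o(1)$. For a function $\Phi$ and a constant $\Lambda$, define
\[
F^\flat=\exp\big(-M\Phi(Y^\flat)+\Lambda\lambda\Psi\big),\qquad F^\sharp=\exp\big(-M\Phi(Y^\sharp)-\Lambda\lambda\Psi\big).
\]

\begin{proposition}\label{prop-gen}
Fix $0<y_0<y_1$, $\gamma>0$ and $C_1>1$. One can choose $R$ and $\Lambda$ so that the following holds for large $K$, uniformly over $\Phi\in C^2(\mathbb R)$ with $1/C_1\le\Phi'\le C_1$ and $|\Phi''|\le C_1$. If the relevant variable $Y$ lies in $[y_0,y_1]$, then
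\begin{align*}
\L_eF^\flat&\le\lambda\big(V_e(Y,\Phi'(Y))+\gamma\big)F^\flat&&(e\in E_u),\\
\L_eF^\sharp&\ge\lambda\big(V_e(Y,\Phi'(Y))-\gamma\big)F^\sharp&&(e\in E_u),\\
\L_eF^\flat&\le-cMF^\flat&&(e\notin E_u).
\end{align*}
Moreover, a jump of the environment multiplies $F^\flat$ and $F^\sharp$ by $1+o(1)$.
\end{proposition}

\begin{proof}
If $|E_u|\le1$, then $Y$ and $\Psi$ do not depend on the environment. Otherwise, a jump of the environment changes $Y$ by $O(\e)$, hence the exponents by $O(M\e+\lambda)=O(\lambda)$. This tends to zero by (B2), which proves the last statement.

Let $Y\in[y_0,y_1]$. By \eqref{comp}, $p\le Cy_1\e$ for large $K$, with $C$ independent of $R$. Upper signs below refer to case $\flat$ and lower signs to case $\sharp$.

\emph{Step 1: the drift.} The function $\chi''$ is $O(\e^{-2})$ and vanishes for $w\ge2R\e^2$. For $w\le3R\e^2$, the squared jumps of $w$, summed with their rates, are $O(\e^2/K)$. Since $1/K=o(\e^2)$, we get $\L_e\chi(w)=\chi'(w)\L_ew+o(\e^2)$. Therefore
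\[
\L_e\tilde p=\chi'(w)\,\L_e(p-k_ew)+(1-\chi'(w))\,\L_e(p-k_*w)+o(\e^2).
\]
Let $e\in E_u$. Where $\chi'\ne0$, we have $w\le2R\e^2$, and \eqref{exact} gives $\L_e(p-k_ew)=\e^2(s_eY^2+O(\zeta+\e))$. Where $\chi'\neq1$, we have $w\ge R\e^2$, and \eqref{rough} gives $\pm\big(\L_e(p-k_*w)-s_e\e^2Y^2\big)\ge cw$ if $R$ is large enough. We fix such an $R$ and obtain
\begin{equation}\label{drift}
\pm\big(\L_e\tilde p-s_e\e^2Y^2\big)\ge-\e^2\big(C\zeta+o(1)\big)+cw\mathbf 1_{w>2R\e^2}.
\end{equation}
For $e\notin E_u$, we have $\L_e\chi(w)=O(\e^2)$. So in case $\flat$, \eqref{prom} gives $\L_e\tilde p\ge c\e$.

\emph{Step 2: the variance.} Let $\mathcal V$ be the sum of the squared jumps of $\tilde p$, weighted by their rates under $\L_e$. Heterozygotes are born at rate $2f_e|X|p(1-p)$ and die at rate $2d_{uv}|X|(p-x)$. Each such event changes $\tilde p$ by $(1+O(\e))/(2|X|)$ in absolute value. Births and deaths of $uu$ have rate $O(K(\e^2+w))$ and change $\tilde p$ by $O(1/K)$. Those of $vv$ have rate $O(K)$ and change it by $O(\e/K)$. Thus $\mathcal V=O(\e/K)$ in every environment, and
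\begin{equation}\label{var}
\mathcal V=\frac{\e}{K}\big(2g_eY+O(\zeta+\e)\big)+O(w/K),\qquad e\in E_u .
\end{equation}

\emph{Step 3: the population size.} For $e\in E_u$ we have $f_e-\langle d\rangle=c_{vv,vv}(\bar n_e-N)+O(p)$, so
\begin{equation}\label{psi}
\L_e\Psi\le-c\zeta^2+O(\e).
\end{equation}
For $e\notin E_u$ we have $\L_e\Psi=O(1)$.

\emph{Step 4: the exponential.} Put $\theta=\Phi'(Y)$. An event that changes $\tilde p$ by $j$ changes $\ln F$ by $-K\e\theta j+O(Kj^2)$, plus the change of $\pm\Lambda\lambda\Psi$, which is $O(\e^3)$. The total is $O(\e)$ for births and deaths of carriers, which have rate $O(K\e)$. It is $O(\e^2)$ for the other events. Expanding the exponential to second order yields
\[
\frac{\L_eF}{F}=-K\e\theta\,\L_e\tilde p+\tfrac12(K\e\theta)^2\mathcal V\pm\Lambda\lambda\L_e\Psi+O(\e+\lambda\e).
\]
The error is $o(\lambda)$, because $\e=\lambda/M$. For $e\notin E_u$ and case $\flat$, the right-hand side is at most $-cM+O(\lambda)$, as required. For $e\in E_u$, we insert \eqref{drift}--\eqref{psi} and use $K\e^3=\lambda$:
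\[
\pm\Big(\frac{\L_eF}{F}-\lambda V_e(Y,\theta)\Big)\le\lambda\big(C\zeta-c\Lambda\zeta^2+o(1)\big)+(CM-cK\e)\,w\mathbf 1_{w>2R\e^2}.
\]
Here $c$ and $C$ do not depend on $\Lambda$. The last term is non-positive for large $K$, since $M=K\e^2$. Finally, $C\zeta-c\Lambda\zeta^2\le\gamma/2$ for large $\Lambda$.
\end{proof}

\subsection{Phase 3: Crossing the critical region}

\begin{lemma}\label{lem-H}
Let $E_u\ne\emptyset$. There is a continuous function $\theta_u:(0,\infty)\to[0,\infty)$ such that $H_u(y,\theta)<0$ for $0<\theta<\theta_u(y)$ and $H_u(y,\theta)>0$ for $\theta>\theta_u(y)$. In particular $I_u=\int_0^\infty\theta_u$. The function $\theta_u$ vanishes identically if $E_u=E$ and $\sum_em_es_e\le0$, and it is everywhere positive otherwise. If $e$ is hostile to $u$, then
\begin{equation}\label{area}
I_u\le\frac{\Gamma(1/3)^2}{2\,\Gamma(2/3)}\left(\frac{q_e^2}{|s_e|g_e}\right)^{1/3},
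\end{equation}
with equality if $E_u=\{e\}$.
\end{lemma}
\begin{proof}
The Perron root of a matrix with non-negative off-diagonal entries is a convex function of the diagonal entries \cite{Co}. It is also non-decreasing in them and at least as large as each of them. So $H_u$ is convex in $\theta$ and tends to $+\infty$ with $\theta$.

If $E_u\ne E$, then $H_u(y,0)<0$, by irreducibility of $Q$. If $E_u=E$, then $H_u(y,0)=0$ and $\partial_\theta H_u(y,0)=-y^2\sum_em_es_e$, and convexity in the diagonal gives $H_u\ge\sum_em_eV_e$. So $H_u>0$ for all $\theta>0$ if $E_u=E$ and $\sum_em_es_e\le0$. In all other cases $H_u(y,\cdot)$ is negative for small $\theta>0$. It then has exactly one positive zero, where it changes sign, and this zero is continuous in $y$.

If $e$ is hostile, then $s_e<0$ and $H_u\ge V_e-q_e$, with equality if $E_u=\{e\}$. A diagonal change of variables shows that the area of $\{V_e<q_e\}$ is $(q_e^2/(|s_e|g_e))^{1/3}$ times that of $\{y,\theta>0:y\theta(y+\theta)<1\}$. The substitution $(y,\theta)=(\rho t,\rho(1-t))$ evaluates the latter as $\frac12\int_0^1(t(1-t))^{-2/3}dt=\Gamma(1/3)^2/(2\Gamma(2/3))$.
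\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Suppose first that $E_u\neq\emptyset$. Choose $0<y_0<y_1$ and a smooth function $\theta$ on $[y_0,y_1]$ with $0<\theta<\theta_u$ and $\int_{y_0}^{y_1}\theta>r$. We may take $y_1$ as large as we like. On $E_u$ define
\[h(y,\cdot)=-\mathsf A(y,\theta(y))^{-1}\mathbf 1=\int_0^\infty e^{t\mathsf A(y,\theta(y))}\mathbf 1\,dt.\]
This is positive and smooth in $y$. Outside $E_u$, let $h$ be a small positive constant, so that
\[
(Qh)(y,e)+V_e(y,\theta(y))\,h(y,e)\le-\tfrac12,\qquad e\in E_u,\ y\in[y_0,y_1].
\]
If $E_u=\emptyset$, take $h=1$ and a large constant $\theta$. Extend $\theta$ and $h$ smoothly to $y\in\mathbb R$, keeping them positive and making them constant in $y$ outside a compact set. Let $\Phi'=\theta$ and $G=h(Y^\flat,e)F^\flat$.

Apply Proposition \ref{prop-gen}, with small $\gamma$, to the functions $\Phi-M^{-1}\ln h(\cdot,e)$. Their derivatives are $\theta+O(1/M)$. In promoting environments the term $-cM$ dominates the $O(\lambda)$ contribution of the environmental jumps. We obtain
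\begin{equation}\label{super}
\L G\le-c\lambda G\qquad\text{on }\{y_0\le Y^\flat\le y_1\}.
\end{equation}
If $Y^\flat>y_1$, then $G\le e^{-M(\Phi(y_1)-o(1))}$ at the current state and after any single jump. So there $\L G\le CKe^{-M(\Phi(y_1)-o(1))}$. If $Y^\flat<y_0$, then $G\ge ce^{-M\Phi(y_0)}$. Let $\tau_0=\inf\{t:Y^\flat<y_0\}$. Since $Y^\flat(0)>y_1$, Dynkin's formula gives
\begin{equation}\label{tau0}
\P(\tau_0\le t\wedge\tau_J)\le C(1+Kt)\,e^{-M(\Phi(y_1)-\Phi(y_0)-o(1))}.
\end{equation}
For $t=e^{rM}$ this tends to zero. Since $Y^\flat=0$ once $u$ is lost, Lemma \ref{lem-size} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By \eqref{area}, $I_u<\infty$. Fix $0<y_0<y_1$ and $\gamma>0$, and let
\[H_0=\min_{y_0\le y\le y_1}H_u(y,\theta_u(y)+\gamma)>0.\]
Divide $[y_0,y_1]$ by the points $z_j=y_0+j\eta$, and put $\theta_j=\theta_u(z_j)+\gamma$. Let $h_j\ge0$ be a non-zero eigenvector of $\mathsf A(z_j,\theta_j)$ for its Perron root, extended by zero outside $E_u$. If the mesh $\eta$ is small, then on $E_u$
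\[Qh_j+V(y,\theta_j)h_j\ge\tfrac12H_0h_j\qquad\text{for }|y-z_j|\le\eta .\]
Apply Proposition \ref{prop-gen} on $[y_0,y_1+1]$, with error $H_0/8$ and with $\Phi(y)=\theta_jy$. The same $R$ and $\Lambda$ serve for all $j$. For $j\geq1$, the function $G=h_j(e)F^\sharp$ satisfies
\[\L G\ge\tfrac14H_0\lambda G\qquad\text{on }\{|Y^\sharp-z_j|\le\eta\}.\]
In environments with $h_j(e)=0$ this is immediate, because there $G=0$ and $\L G\ge0$.

Start from $Y^\sharp<z_j$ and switch to an environment with $h_j>0$. Then $Y^\sharp\le z_j+o(1)$. Suppose that $Y^\sharp\ge z_j-\eta$, and let $\sigma$ be the first time at which $|Y^\sharp-z_j|>\eta$ or $T^*$ occurs. Let $\mathcal S$ be the event that $\sigma\le K$ and $Y^\sharp(\sigma)\le z_j+\eta$. Optional stopping of the submartingale $e^{-H_0\lambda t/4}G$ at $\sigma\wedge K$ gives
\[
e^{-M(\theta_jz_j+o(1))}\le\big(\P(\mathcal S)+e^{-H_0\lambda K/4}\big)e^{-M(\theta_j(z_j-\eta)-o(1))}+e^{-M(\theta_j(z_j+\eta)-o(1))}.
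\]
Since $\lambda K\gg M$, it follows that $\P(\mathcal S)\ge e^{-M(\theta_j\eta+o(1))}$. So $\{Y^\sharp<z_{j-1}\}$ can be reached from $\{Y^\sharp<z_j\}$ at cost $\theta_j\eta$.

Now start from any state. By Lemmas \ref{lem-host} and \ref{lem-desc}(1) and by \eqref{comp}, the set $\{Y^\sharp<y_1\}$ can be reached at cost $C/y_1$. The steps above then lead to $\{Y^\sharp<y_0\}$, where $p\le2y_0\e$. Lemma \ref{lem-desc}(2) finishes the path. So $T^*$ can be reached at cost
\[
\frac{C}{y_1}+\sum_{j\ge1}\theta_j\eta+C\sqrt{y_0},
\]
with $C$ independent of $y_0,y_1,\gamma,\eta$. Let $\eta\to0$, then $\gamma\to0$, then $y_0\to0$ and $y_1\to\infty$. The cost tends to $I_u$, and repetition gives the claim.
\end{proof}

\subsection{Phase 4: Recovery}

\begin{lemma}\label{lem-up}
If $I_u>0$, there are $p_*>0$ and $C$ such that, for every $y>0$, the set $\{p\ge p_*\}$ can be reached from $\{p\ge y\e\}$ at cost $C/y$.
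\end{lemma}
\begin{proof}
By Lemma \ref{lem-H}, there is an environment $e$ that is either promoting, or masking with $s_e>0$. Switch to $e$, freeze it, and stop when $p\ge p_*$ or $T^*$ occurs.

If $e$ is promoting and $p_*$ is small, then $\L_ep^\flat\ge cp^\flat$ by \eqref{prom}. As in Lemma \ref{lem-host}, the process is stopped within time $C\ln K$ with probability at least $c/K$. This costs nothing.

Let $e$ be masking with $s_e>0$. Choose $\zeta_0>0$ such that $\delta\le-c$ when $\zeta\le2\zeta_0$ and $p\le\zeta_0$. Then choose $p_*$ and $\beta$ small. As in \eqref{psi}, $\L_e\Psi\le-c\zeta^2+Cp_*\zeta+O(1/K)$, and hence
\[\L_ee^{\beta K\Psi}\le-cKe^{\beta K\Psi}+CKe^{\beta K\zeta_0^2}\qquad\text{for }p<p_*.\]
By Gronwall's lemma and Dynkin's formula, there is a constant $t_0$ such that, outside an event of probability $e^{-cK}$, we have $\zeta\le2\zeta_0$ at all times in $[t_0,K]$ before the process is stopped. Since $\L_ep\ge-Cp$, the stopped process has $\E p(t_0)\ge cp(0)$. As $p\le1$, it follows that $p(t_0)\ge cp(0)/2$ with probability at least $c/K$.

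While $\zeta\le2\zeta_0$ we have $\L_ep\ge cx$, and (H2) holds for $(p,x)$. Starting from $p_0\ge cy\e$, run the process until $p\le p_0/2$, or $p\ge2p_0$, or $\zeta>2\zeta_0$, or it is stopped. Since $p$ is a submartingale, the lower exit has probability at most $2/3+o(1)$. The mean duration is at most $C/p_0$, exactly as in Lemma \ref{lem-desc}(1). After $O(\ln K)$ such doublings we find that the process is stopped within time $C/(y\e)$ with probability at least $K^{-C}-e^{-cK}$. Freezing for this long costs $C/y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Take $y_0,y_1,G$ and $\tau_0$ from the proof of part (1). By \eqref{super}, $e^{c\lambda t}G$ is a supermartingale while $Y^\flat\in[y_0,y_1]$, and there $|\ln G|\le CM\ll\lambda K$. So, from any state with $Y^\flat\in[y_0,y_1]$, this interval is left or $\tau_J$ occurs within time $K$ w.h.p.

Cut time into blocks of length $K^2$. In each block, make three moves:
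\begin{enumerate}
\item[(i)] descend to $p\le\sqrt\e$, at cost $0$, by Lemmas \ref{lem-host} and \ref{lem-desc};
\item[(ii)] wait until $Y^\flat\notin[y_0,y_1]$, at cost $0$;
\item[(iii)] if $Y^\flat>y_1$, ascend to $p_*$, at cost $C/y_1$, by Lemma \ref{lem-up}.
\end{enumerate}
Call a block successful if it contains a recovery, or if $\tau_0\wedge T^*$ has occurred by its end. Given the past, each block is successful with probability at least $e^{-(C/y_1+o(1))M}$. Choose $y_1$ with $C/y_1<r-r'$. By comparison with a binomial variable, w.h.p.\ at least $e^{r'M}$ blocks before time $e^{rM}$ are successful. By \eqref{tau0} and Lemma \ref{lem-size}, w.h.p.\ $\tau_0\wedge\tau_J>e^{rM}$. So, unless $v$ is lost, each of these blocks contains a recovery.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor-rev} and \ref{cor-rec}]
In Corollary \ref{cor-rev}, each allele has one hostile and one promoting environment. In the hostile one, $s_e=-f\Delta_e/(f+\Delta_e)$ and $g_e=f/(2\bar n)$. Apply Theorem \ref{main} to both alleles and use \eqref{area}.

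In Corollary \ref{cor-rec}, $I_A=\infty$ and $I_a<\infty$. Apply Theorem \ref{main} and Lemma \ref{lem-H}. The upper bound on the number of recoveries holds because the total jump rate is $O(K)$.
\end{proof}

\subsection{Many loci}\label{sec-pf-many}
We first give a rough version of \eqref{tau0}, valid in both models.

\begin{lemma}\label{lem-crude}
Let $p_u$ be the frequency of an allele $u$. Let $P$ be a function of the population with jumps $O(1/K)$ and with $cp_u-C\e^2\le P\le p_u$. Suppose that on $\{\e\le P\le2\e\}$:
\begin{itemize}
\item the squared jumps of $P$, summed with their rates, are $O(\e/K)$;
\item $\L_eP\ge-C\e^2$ for all $e$;
\item $\L_eP\ge c\e$ for all $e$ in a non-empty set $E'$.
\end{itemize}
Then $T_u>e^{rM}$ w.h.p.\ for some $r>0$.
\end{lemma}
\begin{proof}
Let $h-1$ be the mean hitting time of $E'$ under $Q$, so that $Qh=-1$ outside $E'$. Put $G=h(e)\exp(-\theta K\e P)$ with $0<\theta\le1$. On $\{\e\le P\le2\e\}$, a second-order expansion gives
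\[
\frac{\L G}{G}\le\begin{cases}\lambda\big(C\theta-1/h(e)\big),& e\notin E',\\ -c\theta M+C\lambda,& e\in E'.\end{cases}
\]
Both bounds are negative for small $\theta$ and large $K$. The argument leading to \eqref{tau0} now applies with $\Phi(y)=\theta y$, $y_0=1$ and $y_1=2$.
\end{proof}

Consider the model of Section \ref{sec-many}. Fix a locus $l$ and an environment $e$. Let $p$ be the frequency of the disfavoured allele at $l$, and $x$ the frequency of its homozygotes. Put $C_0=4\log_2L+14$, so that the hypothesis of Theorem \ref{thm-many} reads $\Delta\le f/(8C_0)$.

The \emph{context} of a gene copy at $l$ is the ordered pair formed by its own haplotype and by the other haplotype of its carrier, both restricted to the remaining loci. Let $\nu$ be the law of the context of a uniformly chosen copy. Let $\mu\le\nu$ be the part of $\nu$ that comes from copies of the disfavoured allele. The linkage disequilibrium is the signed measure
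\[\omega=\mu-p\nu .\]
It has total mass zero, and it only changes sign when the two alleles are exchanged. We write $\|\cdot\|$ for the $\ell^1$ norm, so that $\|\omega\|\le2\min(p,1-p)$.

\begin{lemma}\label{lem-LD}
There is a function $W\ge0$ of the population, not depending on $e$, which is Lipschitz in $\omega$ uniformly in $K$ and satisfies $W\le C_0\min(p,1-p)+C\e^2$. With $W'=W/(4C_0)$,
\begin{align}
\L_e(1-p-W')&\ge c(1-p)x-C\big(\e^2+p(1-p)/M\big),\label{fav}\\
\L_e(p-W')&\ge-\tfrac54\Delta x-C\big(\e^2+p(1-p)/M\big).\label{dis}
\end{align}
\end{lemma}
\begin{proof}
The quantities $\varphi=\varphi_e(S\setminus\{l\})$ and $b=\varphi_e(S\cup\{l\})-\varphi$ are functions of the context, and $c\le b\le1$. Let $\hat\mu$ be the part of $\mu$ that comes from homozygotes, weighted by $b$. Its total mass $\hat x$ lies in $[cx,x]$. The population mean of $\varphi_e(S)$ is $\bar\varphi=\nu(\varphi)+\hat x\in[0,1]$.

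Let $\R$ be the Markov kernel that maps a context to its recombinant haplotype. By \eqref{price}, up to errors $O(1/K)$,
\begin{align*}
\L_e\nu&=f(\R\nu\otimes\R\nu-\nu)-\Delta\big((\varphi-\bar\varphi)\nu+\hat\mu\big),\\
\L_e\mu&=f(\R\mu\otimes\R\nu-\mu)-\Delta\big((\varphi-\bar\varphi)\mu+\hat\mu\big).
\end{align*}
Taking total masses, and then using $\L_e(p\nu)=p\L_e\nu+\nu\L_ep+O(1/K)$, we get
\begin{align}
\L_ep&=-\Delta\big(\omega(\varphi)+(1-p)\hat x\big)+O(1/K),\label{Lpm}\\
\L_e\omega&=f(\R\omega\otimes\R\nu-\omega)+\rho,\qquad\|\rho\|\le2\Delta\big(\|\omega\|+(1-p)\hat x\big)+O(1/K).\label{Lom}
\end{align}

Put $\bar\omega=\R\omega$. For a set $B$ of loci other than $l$, let $\bar\omega_B$ be the marginal of $\bar\omega$ on $B$. Then $\bar\omega_\emptyset=0$. Under free recombination, a uniformly chosen subset of $B$ comes from the first haplotype, so
\begin{equation}\label{thin}
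\big\|\big(\R(\bar\omega\otimes\R\nu)\big)_B\big\|\le2^{-|B|}\sum_{B'\subset B}\|\bar\omega_{B'}\| .
\end{equation}
Consider the Markov chain that starts from the set of all loci other than $l$ and, at each step, keeps each element with probability $1/2$. Let $a_B$ be its expected number of visits to $B\ne\emptyset$. Then $\sum_Ba_B\le\sum_{j\ge0}\min(1,L2^{-j})\le\log_2L+3$. Telescoping along the chain gives
\begin{equation}\label{green}
\sum_{B\neq\emptyset}a_B\Big(2^{-|B|}\sum_{B'\subset B}\|\bar\omega_{B'}\|-\|\bar\omega_B\|\Big)=-\|\bar\omega\| .
\end{equation}
Let $\|\cdot\|_\e$ be the $\ell^1$ norm with each $|t|$ replaced by $\sqrt{t^2+\e^4}$, and define
\[W=\|\omega\|_\e+2\sum_{B\ne\emptyset}a_B\|\bar\omega_B\|_\e .\]
This function is $C_0/2$-Lipschitz in $\omega$, which gives the stated upper bound.

We now estimate $\L_eW$. The derivative $\varsigma(t)$ of $\sqrt{t^2+\e^4}$ satisfies $\varsigma(t)(t'-t)\le|t'|-|t|+\e^2$. By \eqref{thin} and \eqref{green}, the first term in \eqref{Lom} therefore contributes at most
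\[f(\|\bar\omega\|-\|\omega\|)-2f\|\bar\omega\|+C\e^2\le-f\|\omega\|+C\e^2.\]
The term $\rho$ contributes at most $C_0\|\rho\|/2$. For the Taylor remainders, let $p'=\min(p,1-p)$. Births and deaths of carriers of the rarer allele have rate $O(Kp')$ and change $\omega$ by $O(1/K)$. All other events change $\omega$ by $O(p'/K)$. The second derivatives of $W$ are $O(\e^{-2})$, so the remainders sum to $O(p'/(K\e^2))=O(p'/M)$. Altogether,
\[
\L_eW\le-(f-C_0\Delta)\|\omega\|+C_0\Delta(1-p)\hat x+C\big(\e^2+p(1-p)/M\big).
\]
Since $(f-C_0\Delta)/(4C_0)\ge\Delta$, the first term, divided by $4C_0$, absorbs the term $\Delta|\omega(\varphi)|\le\Delta\|\omega\|$ from \eqref{Lpm}. This proves \eqref{fav} and \eqref{dis}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-many}]
\emph{Lower bound.} Let $u$ be an allele at locus $l$, with frequency $p_u$ and homozygote frequency $x_u$. Put $P=p_u-W'-x_u/4$, so that $p_u/2-C\e^2\le P\le p_u$. By \eqref{price},
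\[\L_ex_u\le fp_u^2-(f-\Delta)x_u+O(1/K).\]
Suppose that $\e\le P\le2\e$. Then $p_u/M=O(\e^2)$, because $1/M=\e/\lambda$ and $\lambda$ is bounded below. If $u$ is disfavoured, \eqref{dis} and $f\ge6\Delta$ give $\L_eP\ge-C\e^2$. If $u$ is favoured, the frequency $x$ in \eqref{fav} is at least $1/2$, so $\L_eP\ge c\e$. The jumps of $P$ obey the bounds found above for $\omega$. So Lemma \ref{lem-crude} applies to each of the $2L$ alleles.

\emph{Upper bound.} By repetition, it suffices to reach $T^*$ at bounded cost from every state. Let $e$ be the current environment. Write $p_l,x_l,W_l'$ for the quantities above at locus $l$, and put $\Sigma=\sum_lp_l$. Let $\Lambda$ be a large constant. Freeze $e$, and let $\sigma$ be the first time at which $\Sigma\le3/4$, or $1-p_l\le\Lambda\e^2$ for some $l$, or $T^*$ occurs.

Before $\sigma$, the variable $Z_l=1-p_l-W_l'$ lies between $(1-p_l)/2$ and $1-p_l$. Its jumps are $O(1/K)=o(Z_l)$, and their squares, summed with their rates, are $O((1-p_l)/K)$. So \eqref{fav} gives
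\[\L_e\ln Z_l\ge cx_l-C/\Lambda-o(1),\]
with $c,C$ independent of $\Lambda$. Also $\L_ex_l\ge cp_l^2-Cx_l$. Hence, for a small constant $\beta>0$ and large $\Lambda$, the function $U=\sum_l(\ln Z_l+\beta x_l)$ satisfies
\[\L_eU\ge c\beta\,\Sigma^2/L-CL/\Lambda-o(1)\ge c'>0\qquad\text{before }\sigma.\]
Since $-C\ln K\le U\le C$, we get $\E\sigma\le C\ln K$. So $\sigma$ can be reached at cost $0$. Two cases remain.

If $1-p_l\le\Lambda\e^2$, the favoured allele at $l$ has at most $C\Lambda M$ carriers. When it has $j$ carriers, they die at total rate at least $Dj$, and new ones are born at rate at most $2fj$, in every environment. So, with probability at least $c$, the next such event is a death and occurs within unit time. The allele is thus lost at cost at most $C\Lambda$.

If $\Sigma\le3/4$, we apply Lemma \ref{lem-desc} with $P=\Sigma$ and with $z$ the proportion of individuals for which $S\ne\emptyset$. Write $\Sigma=\langle\pi\rangle$, where $\pi$ is half the number of disfavoured gene copies of an individual. Then $\pi\ge1$ whenever $S\ne\emptyset$. So $z\le\Sigma$, and for $\Sigma\le7/8$,
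\[\Cov(\pi,d)=\Delta\big\langle(\pi-\Sigma)\varphi_e(S)\big\rangle\ge cz .\]
This is (H1). A newborn has $S\ne\emptyset$ with probability at least $\max_lp_l^2\ge\Sigma^2/L^2$, which gives (H2). Deaths of individuals with $\pi\ge1/2$ give (H3). By both parts of Lemma \ref{lem-desc} with $y=1$, the time $T^*$ can be reached at bounded cost.
\end{proof}

\section{Discussion}\label{sec-disc}

\noindent\textbf{The range of rates.}
Up to logarithmic factors, (A2) is the whole range in which the formula can be meaningful. At $\lambda=K^{-1/2}$ we have $M=1$, and a typical hostile period lasts as long as the survival time in a constant environment. At $\lambda=K$ we have $M=K$, the exponent for the lifetime of the population itself.

\medskip\noindent\textbf{Without Assumption (B2).}
This assumption is needed only for the value of the constant. Suppose that $u$ satisfies (B1) and has both a promoting and a hostile environment. By \eqref{rough} and \eqref{prom}, Lemma \ref{lem-crude} applies to $P=p^\flat$ and gives $T_u>e^{cM}$ w.h.p. Lemmas \ref{lem-desc} and \ref{lem-host} give $T<e^{CM}$ w.h.p. Both bounds hold in the whole range (A2). When several masking environments alternate at a rate of order one, the population size and the homozygotes no longer equilibrate between switches. We expect the constant to differ from $I_u$ in that case.

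\medskip\noindent\textbf{What is not proved.}
We do not obtain the prefactor of the lifetime or its limit law. With many loci, we determine the order of $\ln T$ but not the constant, and only for rates bounded below and selection weaker than recombination. It would also be interesting to let the population generate the changes of landscape by its own mutations, as it does once in \cite{BCN}.

\end{document}
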